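\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{The optimal rate of cluster state growth with non-deterministic gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When cluster states are assembled using gates that can fail, the cost depends on which chains are bonded at each step. Rohde and Barrett observed numerically that bonding chains of equal length works best among the strategies they tried, and left the optimal strategy open. We prove that this rule is optimal among all adaptive strategies, at every success probability, for controlled-phase and fusion gates, and we give the optimal rates as explicit series. For the Barrett--Kok gate we prove that a threshold rule is optimal. We also close the gap between the bounds of Kieling, Gross and Eisert: the best expected chain length obtainable from $N$ Bell pairs by type-I fusion is $\alpha N$ to within two edges, where $\alpha=0.154438\ldots$. Finally, for gates that measure their qubits on failure, no entangled state of any shape can be grown at a higher rate than our optimal chains.
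\end{abstract}

\maketitle

\section{Introduction}

In the cluster state model \cite{Raussendorf01} all entangling gates are applied before the computation begins, so they need not work every time. A failure damages only the ends of two chains, and the remainder can be reused. Several optical and matter-qubit architectures rely on this \cite{Nielsen04,Browne05,Barrett05,Duan05}. They share a control problem. After each attempt one holds a pool of chains and must choose the next two to bond. What is the best choice, and what does a long chain then cost?

Barrett and Kok \cite{Barrett05} and Duan and Raussendorf \cite{Duan05} calculated the cost of particular schemes that discard some of the damaged chains. Tree-shaped states were used to lower the cost in Ref.~\cite{Benjamin05} and the accumulated error in Ref.~\cite{Matsuzaki10}. Rohde and Barrett \cite{Rohde07} simulated six strategies with full recycling. Their three {\sc Paired} strategies, which bond only chains of equal length, performed identically and better than the rest. They pointed out that optimality remained unproven. The rule has since guided work on other photonic states \cite{Motes16}.

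The strongest rigorous results we know of are due to Kieling, Gross and Eisert \cite{Kieling06,Gross06,Kieling07}. They studied $Q(N)$, the best expected number of edges in a chain made from $N$ Bell pairs. For type-I fusion with success probability $1/2$, and $N>92$, they proved
\begin{equation}\label{eq:kge}
16.1061+0.153336\,(N-92)\le Q(N)\le N/5+2 .
\end{equation}
They also computed the optimal strategies for small $N$, which appear to have no simple description. Later work optimizes fusion order and recycling for given finite graphs \cite{Lee23,Staudacher26}, or improves the gates themselves \cite{Melkozerov26}. To our knowledge, neither the slope of $Q(N)$ nor the optimal growth rate has been determined.

Here we determine both. We give each chain a price, chosen so that bonding equal chains exactly breaks even. This price turns out to be a convex function of length, and convexity is what prevents any other bond from doing better. Bounding a control problem by a dual solution is a standard method \cite{Puterman94}. Ref.~\cite{Gross06} applied it to a simplified model with chains of at most two edges. The new step is to solve the dual problem for all lengths, where it matches an explicit strategy.

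Section~\ref{sec:background} fixes the model. Section~\ref{sec:analysis} proves the optimality of pairing and solves the equation for the price. Section~\ref{sec:results} derives the optimal rates and compares them with earlier work, and Section~\ref{sec:conclusion} concludes. All new numerical values are evaluations of the formulas below. No simulations are used.

\section{Background}\label{sec:background}

\subsection{Cluster states}

A graph state has a qubit in the state $|+\rangle$ at each vertex of a graph, and a controlled-phase (CZ) gate applied along each edge. A linear cluster, or chain, is the graph state of a path. A $Z$ measurement deletes a vertex, which allows a damaged end to be cut off.

\subsection{Gate types}

We use the gate rules of Ref.~\cite{Rohde07}. An attempt succeeds with probability $p\in(0,1)$, independently of the past, and we write $q=1-p$. Success joins chains of $l_1$ and $l_2$ qubits into one of $l_1+l_2-s$ qubits. Failure removes $b$ qubits from each. Table~\ref{tab:gates} lists $s$ and $b$. In terms of the \emph{size} $x=l-s$, every gate acts as
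\begin{equation}\label{eq:rule}
\{x,y\}\to
\begin{cases}
\{x+y\} & \text{with probability } p,\\
\{x-b,\,y-b\} & \text{with probability } q.
\end{cases}
\end{equation}
A chain of size $x\le0$ cannot lengthen another, and we regard it as gone. Chains of size 1, which we call \emph{seeds}, are in unlimited supply.

\begin{table}[t]
\begin{tabular}{|l|c|c|l|}
\hline
Gate & $s$ & $b$ & Supply\\
\hline
CZ & 0 & 2 & single qubits\\
KLM CZ \cite{KLM01} & 0 & 1 & single qubits\\
Type-I fusion \cite{Browne05} & 1 & 1 & Bell pairs\\
Type-II fusion \cite{Browne05} & 2 & 1 & three-qubit chains\\
EO \cite{Barrett05} & 1 & 1 & single qubits\\
\hline
\end{tabular}
\caption{Gate parameters. In the first four rows the supply consists of chains of size 1.}\label{tab:gates}
\end{table}

The entangling operation (EO) of Barrett and Kok is an exception, and has $p\le1/2$. Its supply consists of single qubits, which have size 0. Bonding one to a chain of size $x\ge0$ gives size $x+1$ on success and $x-1$ on failure. Two chains of positive size obey Eq.~(\ref{eq:rule}).

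Our pairing theorem holds in a wider setting, in which there is a finite \emph{menu} of gates. Gate $j$ costs $c_j>0$ and adds the two sizes with probability $p_j\in(0,1)$. Otherwise, with probability $q_j=1-p_j$, each chain loses a random amount distributed as $B_j$, a non-negative integer variable of finite mean. The two losses may be correlated. A seed costs $c_0\ge0$. This covers heralded photon loss and a choice between plain and boosted fusion. For Table~\ref{tab:gates} there is one gate, with $c_1=1$, $B_1=b$ and $c_0=0$.

\subsection{Strategies}

A strategy is any rule for choosing the next operation. It may be random and may depend on the whole history. Besides attempting gates, it may take seeds. It may also \emph{cut} a chain for free, replacing it by any collection of chains of no greater total size. Parallel strategies are included, since they can be run one gate at a time.

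As in Ref.~\cite{Rohde07}, the pool starts empty, and a chain is complete and leaves the pool once its size exceeds $L$. After $t$ attempts let $N_Q(t)$ be the total size of the completed chains and $K(t)$ the total cost. For the gates of Table~\ref{tab:gates}, $K(t)=t$. We call $r^*$ the \emph{optimal rate} if, for all large $L$ and with probability one, every strategy satisfies
\[
\limsup_{t\to\infty} N_Q(t)/K(t)\le r^*+O(1/L),
\]
while some strategy has $\liminf N_Q/K\ge r^*$.

A strategy is {\sc Paired} if it bonds only chains of equal size and never cuts. It is \emph{lean} if its pool holds $o(t)$ chains at time $t$. A {\sc Paired} strategy that takes two seeds only when no equal pair is available is lean, because its pool never holds more than $L+2$ chains. {\sc Paired Greed} and {\sc Paired Modesty} \cite{Rohde07} are of this kind.

We will need one elementary estimate, also used in Ref.~\cite{Gross06}. Repeat the gate (\ref{eq:rule}) on two chains until it succeeds or one chain is used up. Let $G$ be the number of failures before the first success in an infinite run of attempts, so that $\E G=q/p$. The surviving chain has size at least $x+y-2bG$. This is clear on success. If instead $y$ is used up after $n\le G$ failures, then $y\le bn$ and $x-bn\ge x+y-2bG$. Hence
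\begin{equation}\label{eq:join}
\E(\text{final size})\ge x+y-bm,\qquad m=2q/p .
\end{equation}
Completed chains can therefore be joined into one at a relative cost $O(1/L)$.

\section{Analysis}\label{sec:analysis}

\subsection{Prices}

Assign a price $V(x)$ to a chain of size $x$, with $V(x)=0$ for $x\le0$. Let $\Phi(t)$ be the total price of the chains in the pool and the completed chains. The \emph{waste} of an operation is its cost minus the expected increase in $\Phi$ that it causes.

\begin{lemma}\label{lem:price}
Suppose that $\max\{0,Cx-D\}\le V(x)\le Cx$ for $x\ge0$, where $C>0$, and that every allowed operation has non-negative waste. If some lean strategy uses only operations of zero waste, then it is optimal and $r^*=1/C$.
\end{lemma}

\pf Let $W(t)$ be the accumulated waste. By definition,
\begin{equation}\label{eq:balance}
\Phi(t)=K(t)-W(t)+M(t),
\end{equation}
where $M$ is a martingale. No size exceeds $2L$, so $M$ has bounded increments and $M(t)=o(t)$ with probability one. A completed chain has $V(x)\ge(C-D/L)x$. Thus every strategy obeys
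\[
(C-D/L)\,N_Q(t)\le K(t)-W(t)+o(t).
\]
For a lean strategy with $W=0$ we have $K(t)+o(t)=\Phi(t)\le CN_Q(t)+o(t)$. Since $K(t)\ge t\min_{j\ge1} c_j$, both bounds on the rate follow. \done

\subsection{Optimality of pairing}

For a function $f$ on the integers, and each gate $j$, define
\begin{equation}\label{eq:P}
P_jf(x)=\frac{p_j}{2}f(2x)+q_j\,\E f(x-B_j)-\frac{c_j}{2}.
\end{equation}
This is one chain's share of the proceeds when two chains of size $x$ are bonded. Expanding the terms shows that the waste of gate $j$ on sizes $x$ and $y$ is
\begin{align}\label{eq:waste}
w_j(x,y)={}&[V(x)-P_jV(x)]+[V(y)-P_jV(y)]\nonumber\\
&+\frac{p_j}{2}\,[V(2x)+V(2y)-2V(x+y)].
\end{align}
The last bracket is the only term that involves both chains. It vanishes for $x=y$, and it is non-negative whenever $V$ is convex.

\begin{theorem}\label{thm:pair}
For any menu there are $C>0$ and a convex, non-decreasing price $V$, with $V(x)-Cx$ bounded on $x\ge0$, such that
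\begin{equation}\label{eq:bellman}
V(1)=c_0,\qquad V(x)=\max_jP_jV(x)\quad(x\ge1).
\end{equation}
Every lean {\sc Paired} strategy that uses a maximizing gate at each size is optimal, and $r^*=1/C$.
\end{theorem}

\pf Let $Tf=\max\{0,\max_jP_jf\}$, acting on functions that vanish for $x\le0$. The map $T$ is monotone. It sends convex non-decreasing functions to convex non-decreasing functions. It also contracts differences in the supremum norm by the factor $\theta=\max_j(1-p_j/2)<1$.

For $\gamma\ge0$ put $f_\gamma(x)=\gamma x^+$, where $x^+=\max\{x,0\}$. With $\beta=\max_j\E B_j$ and $c=\max_{j\ge1}c_j$, Eq.~(\ref{eq:P}) gives
\[
0\le f_\gamma-Tf_\gamma\le\gamma\beta+c .
\]
So the iterates $T^nf_\gamma$ decrease to a convex, non-decreasing fixed point $V_\gamma\ge0$, and
\begin{equation}\label{eq:sandwich}
\gamma x-\frac{\gamma\beta+c}{1-\theta}\le V_\gamma(x)\le\gamma x\qquad(x\ge0).
\end{equation}
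The convergence is locally uniform in $\gamma$. Therefore $h(\gamma)=\max_jP_jV_\gamma(1)$ is continuous.

Since $V_0=0$, we have $h(0)<0$. As $\gamma\to\infty$, Eq.~(\ref{eq:sandwich}) gives $V_\gamma(x)\to\infty$ for each $x>\beta/(1-\theta)$. Repeated use of $V_\gamma(x)\ge(p_1/2)V_\gamma(2x)-c$ then gives $V_\gamma(2)\to\infty$, and so $h(\gamma)\to\infty$. Hence $h(C)=c_0$ for some $C>0$. Take $V=V_C$. The function $\max_jP_jV$ is non-decreasing and equals $c_0\ge0$ at $x=1$. This proves Eq.~(\ref{eq:bellman}).

Taking a seed has zero waste. Cutting has non-negative waste, because a convex non-decreasing function with $V(0)=0$ is superadditive. All three brackets in Eq.~(\ref{eq:waste}) are non-negative, and they vanish when $x=y$ and $j$ is a maximizer. Lemma~\ref{lem:price} completes the proof. \done

Thus a problem about pools of chains reduces to one about a single chain. In particular, the best choice of gate depends only on the size of the pair being bonded.

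Equation~(\ref{eq:balance}) also explains why the {\sc Paired} strategies of Ref.~\cite{Rohde07} agree at finite $L$. For a single gate, solve $V=P_1V$ on $1\le x\le L$ with $V(x)=C_Lx$ for $x>L$. There is a unique solution, by contraction. The value $V(1)$ is affine and strictly increasing in $C_L$, and negative at $C_L=0$, so we can choose $C_L>0$ with $V(1)=c_0$. Equal bonds have zero waste at these prices. Every lean {\sc Paired} strategy therefore has rate exactly $1/C_L$.

\subsection{Solving for the price}

Let $G_0,G_1,\ldots$ be independent, with $\Pr(G_i=n)=pq^n$ for $n\ge0$. Put
\[
X=\sum_{i\ge0}2^{-i}G_i ,
\]
which has mean $m=2q/p$. For real $x$ define
\begin{equation}\label{eq:phi}
\phi(x)=\E(x-X)^+,\qquad \psi(x)=\frac{\E(X-x)^+}{m}.
\end{equation}
Both functions are convex, and $\phi(x)=x-m+m\psi(x)$. The function $\phi$ is non-decreasing and vanishes for $x\le0$. Since $X$ is unbounded, $\psi$ is positive and strictly decreasing, with $\psi(0)=1$. All our rates are expressed through these functions, and most through the single number
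\begin{equation}
\alpha=\phi(1).
\end{equation}
Similar random sums and series occur for additive-increase, multiplicative-decrease processes \cite{Dumas02} and for the pantograph equation \cite{Kato71}.

\begin{lemma}\label{lem:phi}
The equation
\begin{equation}\label{eq:hom}
f(x)=\frac p2 f(2x)+qf(x-1)
\end{equation}
holds for $f=\phi$ at all real $x$, and for $f=\psi$ as well. Moreover $0<\alpha<1$. For integers $x\ge0$ we have $\psi(x)=S(x)/S(0)$, where
\begin{equation}\label{eq:series}
S(x)=\sum_{i\ge0}a_i\,q^{2^ix},\qquad
a_i=\prod_{n=1}^{i}\frac{-p/2}{q^{1-2^n}-1}.
\end{equation}
In particular $\alpha=1-m+mS(1)/S(0)$.
\end{lemma}

\pf Given $G_0=0$, the variable $X$ is distributed as $X/2$. Given $G_0>0$, it is distributed as $X+1$. This proves Eq.~(\ref{eq:hom}) for $\phi$. The function $x-m$ also solves it, and hence so does $\psi$. We have $\alpha\ge(p/2)^n\phi(2^n)>0$ once $2^n>m$. Also $\alpha<1$, because $X>0$ with positive probability.

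Next we note a uniqueness property. Suppose $f$ is bounded on the non-negative integers, has $f(0)=0$, and solves Eq.~(\ref{eq:hom}) for $x\ge1$. Then $\sup|f|\le(1-p/2)\sup|f|$, so $f=0$.

From $q^{-n}-1\ge np/q$ we get $|a_i/a_{i-1}|\le1/2$. The series (\ref{eq:series}) therefore alternates with decreasing terms, so $S(0)\ge1/2$ and $0<S(x)\le q^x$. Substituting $S$ into Eq.~(\ref{eq:hom}) and comparing coefficients of $q^{2^ix}$ gives the conditions $a_i(1-q^{1-2^i})=(p/2)a_{i-1}$ for $i\ge1$, which hold. Uniqueness, applied to $S-S(0)\psi$, finishes the proof. \done

At $p=1/2$ the coefficients are $1$, $-1/4$, $1/112$, $-1/56896,\ldots$, and the next is below $2\times10^{-10}$. They give $S(0)=0.758911$, $S(1)=0.438058$ and
\[
\alpha=0.154438\ldots
\]

\section{Results}\label{sec:results}

\subsection{Controlled-phase and fusion gates}

\begin{theorem}\label{thm:rates}
For the first four gates of Table~\ref{tab:gates}, and every $p\in(0,1)$, all lean {\sc Paired} strategies are optimal. For the KLM CZ gate and both fusion gates,
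\begin{equation}\label{eq:r1}
r^*=\frac{2q\alpha}{1-\alpha}.
\end{equation}
For the CZ gate,
\begin{equation}\label{eq:r2}
r^*=\frac{4pq\alpha}{2q+p(1-\alpha)}.
\end{equation}
\end{theorem}

\pf Optimality is Theorem~\ref{thm:pair}. Let $V$ and $C$ be as in that theorem, and put $v(n)=V(bn)$. Then $v(0)=0$, the difference $v(n)-bCn$ is bounded, and
\begin{equation}\label{eq:inhom}
v(n)=\frac p2v(2n)+qv(n-1)-\frac12\qquad(n\ge1).
\end{equation}
One solution of this equation is $-n/(2q)$. The uniqueness property in the proof of Lemma~\ref{lem:phi} therefore gives
\[
v(n)=\Big(bC+\frac1{2q}\Big)\phi(n)-\frac n{2q}.
\]
For $b=1$, the condition $v(1)=0$ gives Eq.~(\ref{eq:r1}), with
\begin{equation}\label{eq:V1}
V(x)=\frac{\phi(x)-\alpha x}{2q\alpha}\qquad(x\ge0).
\end{equation}
For $b=2$, Eq.~(\ref{eq:bellman}) at $x=1$ reads $0=(p/2)V(2)-1/2$. Thus $v(1)=1/p$, which gives Eq.~(\ref{eq:r2}). \done

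For $b=1$, Eq.~(\ref{eq:waste}) gives the exact penalty for departing from the rule. Bonding sizes $x$ and $y$ wastes
\[
\frac{p}{4q\alpha}\,[\phi(2x)+\phi(2y)-2\phi(x+y)]
\]
gate attempts. This is strictly positive for $x\ne y$, since the second difference of $\phi$ at an integer $n\ge0$ is $\E(1-|X-n|)^+>0$.

\subsection{The EO gate}

The EO allows a second useful move, which is to attach a fresh qubit. The \emph{threshold-$k$ strategy} attaches single qubits to chains of size below $k$ and bonds larger chains in equal pairs. It starts a new chain only when neither move is available, so it is lean.

Write $\nabla f(x)=f(x)-f(x-1)$. Define $U$ by $U(0)=0$ and
\[
\nabla U(x)=\frac1p\sum_{i=0}^{x-1}(q/p)^i\qquad(x\ge1).
\]
These are the prices at which attaching a qubit has zero waste. That is, $U(1)=1/p$ and $U=AU$ for $x\ge1$, where
\[
Af(x)=pf(x+1)+qf(x-1)-1 .
\]
Put $u=(U+1/p)/\psi$ and $\rho=\phi/\psi$. The function $\rho$ is strictly increasing on $x\ge0$, so we may define
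\begin{equation}\label{eq:Ck}
C_k=\frac{u(k)-u(k-1)}{\rho(k)-\rho(k-1)}\qquad(k\ge1).
\end{equation}

\begin{theorem}\label{thm:eo}
Let $0<p\le1/2$. There is a smallest $k$ with $C_k\le C_{k+1}$. The threshold-$k$ strategy is optimal for the EO, and $r^*=1/C_k$.
\end{theorem}

\pf Let $P$ be the map (\ref{eq:P}) with $B=1$ and unit cost. For each $k\ge1$ let
\[
F_k=C_k\phi+e_k\psi-1/p ,
\]
with $e_k$ chosen so that $F_k(k)=U(k)$. By Eq.~(\ref{eq:Ck}), also $F_k(k-1)=U(k-1)$. By Lemma~\ref{lem:phi}, $F_k=PF_k$ for $x\ge1$. Now $(F_k+1/p)/\psi$ is an affine function of $\rho$ with slope $C_k$. Comparing it with $u$ at the neighbouring points gives
\begin{align}
C_k\le C_{k+1}&\iff F_k(k+1)\le U(k+1),\label{eq:up}\\
C_{k-1}\ge C_k&\iff F_k(k-2)\ge U(k-2).\label{eq:down}
\end{align}

\emph{Existence of $k$.} From $F_1=PF_1$ we find $F_1(2)=2/p^2+1/p$, which exceeds $U(2)=1/p^2+1/p$. So $C_1>C_2$. Suppose that $k\ge2$ and $C_{k-1}\ge C_k$. By Eq.~(\ref{eq:down}), the second difference of $F_k$ at $k-1$ is at least that of $U$, and so is positive. Since $F_k$ is an affine function plus a multiple of $\psi$, it must be convex. Its increments then increase to $C_k$, whence $\nabla U(k)\le C_k$. But $\nabla U(k)\ge k/p$, so the sequence $C_k$ cannot decrease forever. The required $k$ therefore exists. It satisfies $k\ge2$ and both Eqs.~(\ref{eq:up}) and (\ref{eq:down}), and $F_k$ is convex.

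\emph{The price.} Set $V=U$ on $0\le x\le k$ and $V=F_k$ on $x\ge k-1$. The two convex pieces share two consecutive points, so $V$ is convex and increasing. It has $V(0)=0$ and an asymptote of slope $C_k$, so it obeys the bounds of Lemma~\ref{lem:price}. By construction $V=AV$ for $1\le x<k$, and $V=PV$ for $x\ge k$.

It remains to compare the two moves. Let
\[
g(x)=AV(x)-PV(x)=p\Big[V(x+1)-\frac{V(2x)}2\Big]-\frac12 .
\]
For $x\ge1$, convexity shows that $g(x+1)-g(x)$, which equals
\[
p\Big[\nabla V(x+2)-\frac{\nabla V(2x+1)+\nabla V(2x+2)}2\Big],
\]
is at most zero. Equation~(\ref{eq:up}) gives $AV(k)\le AU(k)=V(k)$, so $g(k)\le0$. Equation~(\ref{eq:down}) gives $PV(k-1)\le PF_k(k-1)=V(k-1)$, so $g(k-1)\ge0$. Hence $V=\max\{AV,PV\}$ for all $x\ge1$.

Attaching a qubit therefore has non-negative waste $V-AV$. Bonding two chains has non-negative waste by Eq.~(\ref{eq:waste}), and cutting does by superadditivity. Bonding two single qubits has waste $1-pV(1)=0$. All moves of the threshold-$k$ strategy have zero waste, and Lemma~\ref{lem:price} applies. \done

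For any $k$, the price spliced from $U$ and $F_k$ gives the threshold-$k$ strategy zero waste. By Eq.~(\ref{eq:balance}), that strategy costs $C_k$ attempts per qubit as $L\to\infty$. At $p=1/2$ we have $U(x)=x(x+1)$, and
\[
C_1,\ldots,C_4=18.425,\ \ 10.950,\ \ 9.867,\ \ 9.978 .
\]
The optimal threshold is thus $k=3$. The modified strategy of Ref.~\cite{Rohde07} is $k=2$, and it was suggested there that pairing is preferable for all larger chains. At $p=1/2$ one should in fact attach single qubits to three-qubit chains as well.

\subsection{A finite supply}

We now turn to the problem of Refs.~\cite{Kieling06,Gross06,Kieling07}. Start with $N$ chains of size $x_0$, apply the gate (\ref{eq:rule}), and let $Q(N)$ be the best expected size of the longest chain at the end.

\begin{theorem}\label{thm:finite}
Let $f(x)=b\,\phi(x/b)$. For all $N$ and $p$,
\[
Nf(x_0)-\kappa\le Q(N)\le Nf(x_0)+bm ,
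\]
where $\kappa=bm\big(\sum_{x\ge1}\psi(x/b)-1\big)^+$ is finite and independent of $N$. For type-I fusion of Bell pairs at $p=1/2$,
\begin{equation}\label{eq:Q}
\alpha N-0.42\le Q(N)\le\alpha N+2 .
\end{equation}
\end{theorem}

\pf The function $f$ is convex and satisfies $f(x)=(p/2)f(2x)+qf(x-b)$. Use it as the price, with gates costing nothing. By Eq.~(\ref{eq:waste}), $\Phi$ is a supermartingale under every strategy, and a martingale under equal bonds. It starts at $Nf(x_0)$. The number of attempts is bounded, since each reduces the number of chains or their total size. Any chain has size $x\le f(x)+bm\le\Phi+bm$, which gives the upper bound.

For the lower bound, bond equal chains until the remaining sizes $x_1,\ldots,x_n$ are distinct. Then $\E\sum_if(x_i)=Nf(x_0)$. Now join these chains one after another. If $n\ge1$, Eq.~(\ref{eq:join}) shows that the expected result is at least
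\[
\sum_ix_i-(n-1)bm=\sum_if(x_i)-bm\Big(\sum_i\psi(x_i/b)-1\Big).
\]
As the sizes are distinct, this is at least $\sum_if(x_i)-\kappa$. That bound also holds for $n=0$. The constant $\kappa$ is finite because $\psi$ is decreasing and $\psi(x)\le2q^x$ at integers. For $b=1$ and $p=1/2$, Eq.~(\ref{eq:series}) gives $\sum_{x\ge1}\psi(x)=1.2086\ldots$, so $\kappa<0.42$. \done

The theorem covers all four gates studied in Ref.~\cite{Kieling07}. Starting from Bell pairs, the slope of $Q(N)$ is $\alpha$ for type-I fusion, $2\alpha/p$ for the KLM CZ gate and $2\alpha$ for the CZ gate. It is $p\alpha$ for the destructive parity check, which has $s=1$ and $b=2$. These values follow from Eq.~(\ref{eq:hom}).

\subsection{States of arbitrary shape}

One might hope to beat Eq.~(\ref{eq:r1}) by passing through trees, loops or states that are not graph states. To test this, allow free preparation of single qubits, arbitrary single-qubit operations and classical feed-forward. A gate may be attempted on any two qubits. Whatever their state, it succeeds with probability at most $p$, and may then apply any operation to them. On failure each of the two qubits is measured in some basis, and the outcomes need not be revealed. This includes loss of the two qubits.

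\begin{theorem}\label{thm:any}
Suppose such a protocol outputs a pure $n$-qubit state that is entangled across every bipartition. Then its expected number of gate attempts is at least
\[
\frac{\phi(n)-\alpha n}{2q\alpha}\ \ge\ \frac{1-\alpha}{2q\alpha}\,n-\frac1{p\alpha}.
\]
\end{theorem}

\pf Condition on the full record of Kraus operators, including unrevealed outcomes, so that the state is always pure. We track a partition of the qubits into blocks, across which the state is a product. A new qubit forms its own block. A success merges the blocks of its two qubits. A failure splits both qubits off as singletons. Single-qubit operations leave the partition unchanged.

Give a block of $x$ qubits the price $V(x)$ of Eq.~(\ref{eq:V1}). Singletons have price zero. A gate within one block cannot increase $\Phi$. A gate between two blocks that succeeds with probability $p$ increases $\Phi$ by at most 1 on average, by Eq.~(\ref{eq:waste}). A smaller success probability cannot help, since $V(x+y)\ge V(x-1)+V(y-1)$. Thus $\Phi(t)-t$ is a supermartingale starting at zero. If the protocol stops after $\tau$ attempts, optional stopping and Fatou's lemma give $\E\Phi(\tau)\le\E\tau$.

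The output is pure, so it is the same for every value of the unrevealed outcomes. Its $n$ qubits must therefore lie in one block, and $\Phi(\tau)\ge V(n)$. The second inequality follows from $\phi(n)\ge n-m$. \done

The coefficient of $n$ is exactly the cost per qubit that chains achieve with the KLM CZ gate in Theorem~\ref{thm:rates}.

This also settles the use of the extra qubit, or `cherry', that a successful EO leaves behind \cite{Benjamin05,Rohde07}. If the cherry is kept, an EO on leaves of two trees yields one tree containing all their qubits. A failure removes one leaf from each. Numbers of qubits then obey Eq.~(\ref{eq:rule}) with $b=1$, so pairing equal trees attains the rate (\ref{eq:r1}). An EO between separate graph states succeeds with probability $p$, so the proof of Theorem~\ref{thm:any} shows that no other way of growing connected graph states does better.

\subsection{Comparison with earlier results}

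\begin{table}[t]
\begin{tabular}{|l|c|c|}
\hline
Task & Earlier value & Optimum\\
\hline
Type-I, Bell pairs per edge & 5 to 6.522 \cite{Kieling06} & 6.475\\
CZ, chains & $\approx40.5$ \cite{Duan05} & 9.213\\
EO, chains & 14 \cite{Barrett05}, 12 \cite{Benjamin05} & 9.867\\
EO, trees & 6 \cite{Benjamin05} & 5.475\\
\hline
\end{tabular}
\caption{Asymptotic costs at $p=1/2$, compared with earlier analytic values. The last three rows count gate attempts per qubit. The earlier CZ value uses the estimate quoted in Ref.~\cite{Rohde07}.}\label{tab:compare}
\end{table}

Table~\ref{tab:compare} collects the costs at $p=1/2$. For the CZ gate, Theorem~\ref{thm:rates} shows that the strategies simulated in Ref.~\cite{Rohde07} cannot be improved, and supplies their exact limiting rate. For the EO, Theorem~\ref{thm:eo} lowers the cost of the best strategy in that work by about ten percent.

Equation~(\ref{eq:Q}) improves the upper bound in Eq.~(\ref{eq:kge}) for every $N$, and improves the slope of the lower bound. The two slopes now coincide. At $N=92$ it gives $Q(92)\le16.21$, close to the value $16.1061$ that Ref.~\cite{Kieling06} computed for its {\sc Modesty} strategy.

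For small $p$, write $\lambda=\log_2(1/p)$. The analytic cost of Ref.~\cite{Duan05} has binary logarithm $\lambda^2+O(\lambda)$. Appendix~\ref{app:small} shows that, for all five gates,
\begin{equation}\label{eq:small}
\log_2(1/r^*)=\tfrac12\lambda^2+\lambda\log_2\lambda+O(\lambda).
\end{equation}
Full recycling thus halves the leading term in the exponent.

\section{Conclusion}\label{sec:conclusion}

We have determined the optimal rate of chain growth for all five gates considered by Rohde and Barrett. Bonding equal chains is optimal for the controlled-phase and fusion gates, and more generally for any menu of gates that damage both chains symmetrically. For the EO, single qubits should first be attached up to an explicit threshold. The same convex price fixes the yield from a finite supply to within a constant, and bounds the cost of entangled states of any shape.

The model assumes heralded failures, free routing and perfect memory. It does not account for decoherence while a chain waits for a partner. For two-dimensional lattices, Theorem~\ref{thm:any} gives a lower bound that we do not claim is tight. Their exact cost remains open, as does the optimal strategy for gates that damage the two chains unequally.

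\appendix

\section{Small success probabilities}\label{app:small}

Let $n=\lceil\lambda\rceil+3$. For any fixed $a>0$, put
\[
\Pi_a=\prod_{i=0}^{n-1}p\,\max\{1,2^i/(an)\}.
\]
Summing the logarithms gives
\begin{align*}
\log_2\Pi_a&=-n\lambda+\tfrac12n^2-n\log_2n+O(n)\\
&=-\tfrac12\lambda^2-\lambda\log_2\lambda+O(\lambda).
\end{align*}

For an upper bound on $\alpha$, note that
\[
\E e^{-zG_i}=\frac p{1-qe^{-z}}\le p\,(1+1/z)\qquad(z>0).
\]
Keeping only the first $n$ terms of $X$, we obtain
\[
\alpha\le\Pr(X<1)\le e^n\,\E e^{-nX}\le(2e)^n\,\Pi_1 .
\]

For a lower bound, the tail $\sum_{i\ge n}2^{-i}G_i$ has mean $2^{-n}m\le1/4$. It is therefore at most $1/2$ with probability at least $1/2$. For $i<n$ put $y_i=2^i/(4n)$. Then $p\max\{1,y_i\}\le1$, and
\[
\Pr(G_i\le y_i)\ge1-e^{-p\max\{1,y_i\}}\ge\frac p2\max\{1,y_i\}.
\]
These events are independent, and together with the bound on the tail they force $X\le3/4$. Hence $\alpha\ge2^{-n-3}\Pi_4$.

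So $\log_2(1/\alpha)$ has the expansion (\ref{eq:small}). The rates (\ref{eq:r1}) and (\ref{eq:r2}) are of order $\alpha$ and $p\alpha$ respectively. The EO rate is at most (\ref{eq:r1}), because a free Bell pair in type-I fusion can imitate each single-qubit move. It is at least $1/C_1$, where Eq.~(\ref{eq:Ck}) gives $C_1\le2/(p\alpha)$. Factors of $p$ are absorbed in the term $O(\lambda)$, which proves Eq.~(\ref{eq:small}).

\end{document}
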